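\documentclass[11pt,letterpaper,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}
\newtheorem*{thmA}{Theorem 0.A}
\newtheorem*{thmB}{Theorem 0.B}
\newtheorem*{helly}{Helly's Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ang}[1]{\langle #1\rangle}
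\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ks}{k^\sharp}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Smooth Interpolation with Gradient Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the interpolation of finite data by $C^{1,1}(\Rn)$ functions whose gradient lies everywhere in a given closed convex set $K$, and we determine all $K$ for which the Finiteness Principle holds. It holds if and only if the midpoint of every segment in $K$ is the center of a half-ball of comparable size in $K$. Thus it holds in every dimension for interpolants that are monotone in one variable or have a prescribed Lipschitz constant, while for interpolants monotone in two or more variables it holds only in the plane. We also show that smoothness of order two is special. The Finiteness Principle for monotone interpolation fails in $C^m(\Rn)$ for $m,n\ge3$. For nonnegative $C^m(\Rn)$ interpolation with $m\ge2$, the Sharp Finiteness Principle holds, and extension operators of bounded depth exist, exactly when $m=2$ or $n=1$. This gives a negative answer to a question of Jiang and Luli.
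\end{abstract}

\section{Introduction}

By $C^{1,1}(\Rn)$ we mean the space of differentiable functions $F:\Rn\to\R$ for which the Lipschitz constant $\Lip(\nabla F)$ is finite. We also use the space $C^m(\Rn)$ of functions with bounded continuous derivatives up to order $m$, normed by
\[
\norm{F}_{C^m(\Rn)}:=\sup_{x\in\Rn}\max_{|\alpha|\le m}|\partial^\alpha F(x)|,
\]
and the cone $C^m_+(\Rn)$ of its nonnegative elements. The cardinality of a set $S$ is $\#(S)$.

\begin{problem}\label{prob.norm}
Fix a nonempty closed convex set $K\subset\Rn$. Given a finite set $E\subset\Rn$ and $f:E\to\R$, estimate
\[
\norm{f}_{K,E}:=\inf\set{\Lip(\nabla F): F|_E=f \text{ and } \nabla F(x)\in K \text{ for all }x\in\Rn}
\]
up to a factor that does not depend on $E$ or $f$.
\end{problem}

The infimum of the empty set is $+\infty$. When $K$ is a half-space, we are asking for an interpolant that is monotone in one variable, as a conditional distribution function is. When $K$ is an orthant, the interpolant must be monotone in every variable. When $K$ is a ball, it must respect a given Lipschitz constant exactly.

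We say that $K$ \underline{admits a Finiteness Principle} if there are constants $\ks$ and $C$ such that
\[
\norm{f}_{K,E}\le C\max\set{\norm{f}_{K,S}:S\subset E,\ \#(S)\le\ks}
\]
for all finite $E$ and all $f$.

\begin{problem}\label{prob.which}
Which sets $K$ admit a Finiteness Principle?
\end{problem}

Before describing our solution of Problem \ref{prob.which}, we review what is known.

The subject begins with Whitney \cite{W34}. The Finiteness Principle for $K=\Rn$ is due to Shvartsman \cite{S87}, see also \cite{BS01}. Fefferman \cite{F05} proved its analogue for $C^m(\Rn)$. Constraints on the \emph{values} of the interpolant came next. For $f:E\to[0,\infty)$, put
\[
\norm{f}_{C^m_+(E)}:=\inf\set{\norm{F}_{C^m(\Rn)}:F\in C^m_+(\Rn),\ F|_E=f}.
\]

\begin{thmA}[Fefferman, Israel and Luli \cite{FIL17}]
There are $\ks$ and $C$, determined by $m$ and $n$, such that $\norm{f}_{C^m_+(E)}\le C\max_{\#(S)\le\ks}\norm{f}_{C^m_+(S)}$ for every finite $E\subset\Rn$ and every $f:E\to[0,\infty)$.
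\end{thmA}

Jiang and Luli gave a direct proof for $m=n=2$, and showed that few subsets need to be tested.

\begin{thmB}[Sharp Finiteness Principle, Jiang and Luli \cite{JL20}]
Every set $E\subset\R^2$ of $N$ points has subsets $S_1,\dots,S_L$, with $L\le CN$ and $\#(S_\ell)\le C$, such that $\norm{f}_{C^2_+(E)}\le C\max_\ell\norm{f}_{C^2_+(S_\ell)}$ for all $f:E\to[0,\infty)$. The constant $C$ is universal.
\end{thmB}

They also built nonnegative extension operators of bounded depth in the plane \cite{JL20b}. Fefferman, Jiang and Luli \cite{FJL} extended both results to $C^2(\Rn)$ and to two-sided bounds. Without constraints, the corresponding statements hold for all $m$ and $n$ \cite{F05L,F09}, and they are closely tied to the algorithms of Fefferman and Klartag \cite{FK}.

The proofs of all these results patch local interpolants with a partition of unity. This preserves bounds on $F$. It does not preserve a constraint on $\nabla F$, because the partition of unity gets differentiated. The shape fields of \cite{FIL16} can impose $\nabla F\in K$ at the points of $E$, but not between them. For monotone interpolation with optimal $\Lip(\nabla F)$, the closest work we know is the recent one-dimensional solution of Jiang and Luli \cite{JL26}. For the second-order constraint of convexity, Drake \cite{D24} proved a Finiteness Principle on the line, and one for strongly convex functions on $\Rn$ in which the convexity constant is allowed to deteriorate.

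Our main result answers Problem \ref{prob.which} completely: \emph{$K$ admits a Finiteness Principle if and only if the midpoint of each segment in $K$ is the center of a half-ball in $K$ whose radius is comparable to the length of the segment} (Theorems \ref{thm.FP} and \ref{thm.converse}). In the positive case $\ks$ depends only on $n$, and bounds on the values of $F$, such as nonnegativity, may be imposed as well.

We then ask whether the second-order theory extends to higher smoothness, and find that it does not. The Finiteness Principle for monotone interpolation fails when $m,n\ge3$ (Theorem \ref{thm.monotone}). Theorem 0.B fails, and nonnegative extension operators of bounded depth do not exist, as soon as $m\ge3$ and $n\ge2$ (Theorem \ref{thm.sharp}). The existence of such operators for general $m$ and $n$ was asked in \cite[Problem 3]{JL20b}.

\medskip

Here is an informal outline of the proof of the Finiteness Principle.

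Since we cannot patch functions, we patch gradients. A two-point criterion tells us which vector fields $g$ on $E$ are gradients of constrained interpolants. It resembles a Lipschitz condition, but the distance involved depends on $f$ and on $g$ itself, and it can be much smaller than the Euclidean one. For example, if $F$ is nondecreasing in the first variable and takes the same value at two points of a line parallel to the first axis, then $\nabla F$ is the same at these points, however far apart they are. So a decomposition into cubes is of no use. Nor is there a fixed metric to which the Lipschitz selection theorem of Fefferman and Shvartsman \cite{FS18} could be applied.

Following \cite{JL20}, we attach to each $x\in E$ a stopping scale $\delta(x)$, which measures how much freedom small subsets of $E$ leave to the gradient near $x$. The half-ball condition is used once. It shows that, at the scale $\delta(x)$, all the possible distances are controlled by a single seminorm on the space of affine functions. The balls of this seminorm take the place of Calder\'on--Zygmund squares. On each ball we can freeze one component of $g$, which lowers the dimension of the problem. We solve the local problems by induction and average the solutions.

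When the half-ball condition fails, $K$ has a short chord crossing the middle of a long segment. The supporting hyperplanes at the two ends of the chord produce a long chain of data points along which the gradient can hardly move, and which breaks if any one point is removed.

\medskip

We work in $C^{1,1}$ rather than $C^2$ whenever the gradient is constrained, and we make no attempt to optimize $\ks$. We also do not obtain algorithms as fast as those of \cite{FK,FJL}. This leaves the following questions.

\begin{problem}
If $K$ is a half-space, can Problem \ref{prob.norm} be solved in $O(N\log N)$ operations, where $N=\#(E)$? Does the Finiteness Principle hold for monotone $C^m(\R^2)$ interpolation when $m\ge3$?
\end{problem}

\section{Statement of results}

Let $K\subset\Rn$ be nonempty, closed and convex, and let $V$ be its affine hull. A \underline{half-ball} with center $o\in V$ and radius $R$ is a set of the form
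\[
\set{p\in V:|p-o|\le R,\ (p-o)\cdot\nu\ge0},
\]
where $\nu$ is a unit vector parallel to $V$.

\begin{definition}
We say that $K$ satisfies the \underline{half-ball condition} if there is $c_0\in(0,1/2]$ such that, for all distinct $a,a'\in K$, the set $K$ contains a half-ball with center $(a+a')/2$ and radius $c_0|a-a'|$.
\end{definition}

\begin{theorem}[\textbf{Finiteness Principle with gradient constraints}]\label{thm.FP}
Let $K$ satisfy the half-ball condition, and let $\ks=3((n+1)!)^3$. There is a constant $C$, depending only on $n$ and $c_0$, such that the following holds.

Let $E\subset\Rn$ be finite, let $f:E\to\R$, let $M>0$, and let $I\subset\R$ be a closed interval, possibly unbounded. Suppose that each $S\subset E$ with $\#(S)\le\ks$ has a function $F^S\in C^{1,1}(\Rn)$ with
\begin{enumerate}[(i)]
\item $F^S=f$ on $S$ and $\Lip(\nabla F^S)\le M$;
\item $\nabla F^S\in K$ and $F^S\in I$ on $\Rn$.
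\end{enumerate}
Then there is $F\in C^{1,1}(\Rn)$ with
\begin{enumerate}[(A)]
\item $F=f$ on $E$ and $\Lip(\nabla F)\le CM$;
\item $\nabla F\in K$ and $F\in I$ on $\Rn$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither $K$ nor $I$ is enlarged in the conclusion. If $I\subset[-M,M]$, then also $|\nabla F|\le C'M$, so the theorem covers the inhomogeneous $C^{1,1}$ norm too. The choice $K=\Rn$, $I=[0,M]$ gives the $C^{1,1}$ form of Theorem 0.A. The proof is completed in Section \ref{sect.FP}.
\end{remark}

\begin{theorem}[\textbf{Converse}]\label{thm.converse}
If $K$ does not satisfy the half-ball condition, then $K$ does not admit a Finiteness Principle.
\end{theorem}

The condition is easy to test.

\begin{corollary}\label{cor.examples}
\leavevmode
\begin{enumerate}[(A)]
\item Half-spaces and balls admit a Finiteness Principle in every dimension.
\item A closed convex set in the plane admits one if and only if it is bounded, lies in a line, or contains an open sector.
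\item A polyhedron of dimension at least three admits one if and only if it is its affine hull or a half-space in its affine hull.
\item The Finiteness Principle holds for $C^{1,1}(\Rn)$ interpolants that are nondecreasing in each of the first $j\ge1$ variables if and only if $j=1$ or $n=2$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{thm.converse} and Corollary \ref{cor.examples} are proved in Section \ref{sect.converse}.
\end{remark}

Our remaining results concern higher smoothness.

\begin{theorem}\label{thm.monotone}
Let $m\ge3$ and $n\ge3$. For all $k\ge1$ and $\Lambda\ge1$, there are a finite set $E\subset\Rn$ and $f:E\to\R$ with the following properties.
\begin{enumerate}[(A)]
\item Each $S\subset E$ with $\#(S)\le k$ has a function $F^S$ with $F^S=f$ on $S$, $\partial_1F^S\ge0$ on $\Rn$, and $\norm{F^S}_{C^m(\Rn)}\le1$.
\item Every $F\in C^m(\Rn)$ with $F=f$ on $E$ and $\partial_1F\ge0$ on $\Rn$ has $\norm{F}_{C^m(\Rn)}\ge\Lambda$.
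\end{enumerate}
\end{theorem}

Consider the following two properties of a pair $(m,n)$. In both, $E\subset\Rn$ is an arbitrary finite set and $C$ depends only on $m$ and $n$.
\begin{itemize}
\item[(SFP)] There are $S_1,\dots,S_L\subset E$, with $\#(S_\ell)\le C$ and $L\le C\#(E)$, such that $\norm{f}_{C^m_+(E)}\le C\max_\ell\norm{f}_{C^m_+(S_\ell)}$ for all $f:E\to[0,\infty)$.
\item[(BD)] To each $M>0$ and each $f$ with $\norm{f}_{C^m_+(E)}\le M$ one can assign an interpolant $\E(f,M)\in C^m_+(\Rn)$ of norm at most $CM$. Moreover, each $x\in\Rn$ has a set $S(x)\subset E$, with $\#(S(x))\le C$, such that the derivatives of $\E(f,M)$ at $x$ up to order $m$ depend only on $M$ and $f|_{S(x)}$.
\end{itemize}

\begin{theorem}[\textbf{Range of the Sharp Finiteness Principle}]\label{thm.sharp}
Let $m\ge2$. Each of {\rm(SFP)} and {\rm(BD)} holds if and only if $m=2$ or $n=1$.

More precisely, let $m\ge3$, $n\ge2$, $J\ge2$ and $\Lambda\ge1$. There is a set $E\subset\Rn$ of $2J$ points such that the following hold.
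\begin{enumerate}[(A)]
\item If $\norm{f}_{C^m_+(E)}\le\Lambda\max_\ell\norm{f}_{C^m_+(S_\ell)}$ for all $f\ge0$, then $\sum_\ell\#(S_\ell)^2\ge J(J-1)$.
\item If $\E(f,M)$ is a nonnegative interpolant of norm at most $\Lambda M$ whenever $\norm{f}_{C^m_+(E)}\le M$, and its second derivatives at $0$ depend only on $M$ and $f|_S$, then $\#(S)\ge J$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $m=2$ of Theorem \ref{thm.sharp} comes from \cite{FJL}, and the case $n=1$ adapts the argument of \cite{JL20}. Problem 3 of \cite{JL20b} asks for an operator as in (BD) that does not use the parameter $M$. By (B), none exists for $m\ge3$ and $n\ge2$. We do not decide whether $M$ can be dropped when $m=2$ and $n\ge2$. Theorems \ref{thm.monotone} and \ref{thm.sharp} are proved in Section \ref{sect.higher}.
\end{remark}

\section{Conventions and Preliminaries}

\subsection*{Constants}
In Sections \ref{sect.fields}--\ref{sect.FP}, the letters $c,C$ stand for positive \underline{controlled} constants, that is, constants determined by $n$ and $c_0$. In Section \ref{sect.higher} they are determined by $m$ and $n$. Their values may change from line to line.

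\subsection*{Balls and convex sets}
The ball $B(a,r)$ is closed and Euclidean. We will use the following classical fact.

\begin{helly}
If every $d+1$ or fewer members of a finite family of convex subsets of a $d$-dimensional affine space have a common point, then so does the whole family.
\end{helly}

\subsection*{Affine functions}
The letters $x,y,z$ denote points of the domain, and $a,b,p,q$ denote gradients. Given $f:E\to\R$ and $x,y\in E$, we define an affine function of $p$ by
\[
w_{xy}(p):=p\cdot(y-x)-f(y)+f(x).
\]
Note that $w_{yx}=-w_{xy}$ and $w_{xy}+w_{yz}=w_{xz}$.

\section{Admissible fields}\label{sect.fields}

\begin{definition}
Let $w$ be an affine function on $\Rn$ and let $M>0$. A pair $(a,b)$ of vectors is \underline{$M$-admissible for $w$} if there is $p\in K$, called a \underline{witness}, with
\begin{equation}\label{eq.adm}
|p-a|^2+|p-b|^2\le2M\,w(p).
\end{equation}
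For $S\subset E$, a field $g:S\to\Rn$ is \underline{$M$-admissible} if $(g(x),g(y))$ is $M$-admissible for $w_{xy}$, for all $x,y\in S$.
\end{definition}

Condition \eqref{eq.adm} is symmetric in $a$ and $b$, and it persists when $M$ increases. Taking $x=y$, we see that an admissible field has its values in $K$. The $M$-admissible fields on $S$ form a closed convex set.

The function $2Mw(p)-|p-a|^2-|p-b|^2$ has a unique maximizer $p$ on $K$, which we call the \underline{best witness}. It satisfies
\begin{equation}\label{eq.best}
\big(M\nabla w-(p-a)-(p-b)\big)\cdot(q-p)\le0\quad\text{for all }q\in K.
\end{equation}

\subsection{Whitney fields}

The next lemma reduces our problem to the choice of a field on $E$. It holds for every $K$. For $K=\Rn$ and $I=\R$ it is the theorem of Wells \cite{We73} and Le Gruyer \cite{LG09}. The convex envelope formula in the proof is that of Azagra, Le Gruyer and Mudarra \cite{ALM}, applied here to barriers adapted to $K$.

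\begin{lemma}\label{lem.WE}
Let $E$ be finite and nonempty, $I$ a closed interval, $f:E\to I$, $g:E\to\Rn$, and $M>0$. The following are equivalent.
\begin{enumerate}[(A)]
\item There is $F\in C^{1,1}(\Rn)$ with $\Lip(\nabla F)\le M$, with $\nabla F\in K$ and $F\in I$ on $\Rn$, and with $F=f$ and $\nabla F=g$ on $E$.
\item The field $g$ is $M$-admissible. If $I\ne\R$, then in addition $0\in K$ and
\begin{equation}\label{eq.range}
|g(x)|^2\le2M\dist(f(x),\R\setminus I)\quad\text{for all }x\in E.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (A). Fix $x,y\in E$, put $a=g(x)$ and $b=g(y)$, and let $p$ be the best witness for $w_{xy}$. Set $x'=x+(p-a)/M$ and $y'=y-(p-b)/M$. By \eqref{eq.best}, $(q-p)\cdot(y'-x')\le0$ for $q\in K$. Since $\nabla F\in K$, it follows that $F(y')-p\cdot y'\le F(x')-p\cdot x'$. On the other hand, Taylor's theorem gives
\[
F(x')-p\cdot x'\le f(x)-p\cdot x-\frac{|p-a|^2}{2M},\qquad
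F(y')-p\cdot y'\ge f(y)-p\cdot y+\frac{|p-b|^2}{2M}.
\]
Together these yield \eqref{eq.adm}. Evaluating $F$ at $z\mp\nabla F(z)/M$, we also get
\[
|\nabla F(z)|^2\le2M(F(z)-\inf F),\qquad|\nabla F(z)|^2\le2M(\sup F-F(z)).
\]
If $I\ne\R$, this proves \eqref{eq.range}. It also shows that $\inf|\nabla F|=0$, so $0\in K$.

Assume (B). For $x\in E$, define
\begin{align*}
U_x(z)&:=f(x)+\sup_{p\in K}\Big(p\cdot(z-x)-\frac{|p-g(x)|^2}{2M}\Big),\\
L_x(z)&:=f(x)+\inf_{p\in K}\Big(p\cdot(z-x)+\frac{|p-g(x)|^2}{2M}\Big).
\end{align*}
The gradients of $U_x$ and $L_x$ at $z$ are the projections onto $K$ of $g(x)+M(z-x)$ and $g(x)-M(z-x)$. So they lie in $K$ and are $M$-Lipschitz. Both functions have value $f(x)$ and gradient $g(x)$ at $x$. Inserting a witness for $w_{xy}$ into the two formulas shows that $L_y\le U_x$. Inserting $p=0$ and using \eqref{eq.range} shows that $U_x\ge\inf I$ and $L_x\le\sup I$. Hence
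\[
L:=\max\big\{\inf I,\max_xL_x\big\}\le U:=\min\big\{\sup I,\min_xU_x\big\}.
\]
Now set
\[
F(z):=\inf\set{\sum_it_i\Big(U(z+h_i)+\frac M2|h_i|^2\Big):t_i\ge0,\ \sum_it_i=1,\ \sum_it_ih_i=0}.
\]
Thus $F+\frac M2|z|^2$ is the convex envelope of $U+\frac M2|z|^2$. As $L+\frac M2|z|^2$ is convex, we have $L\le F\le U$.

Consider the functions $G$ such that $G-\frac M2|z|^2$ is concave and $G(z+v)\le G(z)+\sup_{p\in K}p\cdot v$ for all $z$ and $v$. This class contains each $U_x$, and it contains the constants if $0\in K$. It is preserved by translations, addition of constants, convex combinations, and finite-valued infima. Therefore it contains $U$ and $F$.

So $F+\frac M2|z|^2$ is convex and $F-\frac M2|z|^2$ is concave. This means that $F\in C^{1,1}(\Rn)$ and $\Lip(\nabla F)\le M$. Also $\nabla F\cdot v\le\sup_{p\in K}p\cdot v$ for all $v$, so $\nabla F\in K$. Finally, $L\le F\le U$ gives $F\in I$, and $L_x\le F\le U_x$ gives $F(x)=f(x)$ and $\nabla F(x)=g(x)$.
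\end{proof}

\subsection{Lemmas on admissible pairs}

We measure an affine function $w$ from above on $K$ in two ways. For $a\in\Rn$ and $r>0$, put
\begin{align*}
[w]_a&:=\min\set{\rho\ge0:w(p)\le\rho(\rho+|p-a|)\text{ for all }p\in K},\\
\ang{w}_{a,r}&:=\min\set{t\ge0:w(p)\le t(r+|p-a|)\text{ for all }p\in K}.
\end{align*}
The number $[w_{xy}]_a$ plays the role of the distance from $x$ to $y$ when the gradient at $x$ is $a$. The next lemma is immediate from the triangle inequality.

\begin{lemma}\label{lem.base}
Let $a,b\in\Rn$, $r>0$ and $\lambda\ge1$.
\begin{enumerate}[(A)]
\item $[w]_b\le[w]_a+|a-b|$.
\item If $|a-b|\le\lambda r$ and $[w]_a\le\lambda r$, then $\ang{w}_{b,r}\le2\lambda[w]_a$.
\item If $|a-b|\le\lambda r$ and $t=\ang{w}_{b,r}$, then $[w]_a\le t+\sqrt{2\lambda rt}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem.witness}
Let $M\ge1$, and let $(a,b)$ be $M$-admissible for $w$. The best witness $p$ satisfies
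\[
|p-a|,\ |p-b|\le3M[w]_a\qquad\text{and}\qquad w(p)\ge\frac{[w]_a^2}{4M}.
\]
In particular, $|a-b|\le6M[w]_a$.
\end{lemma}

\begin{proof}
Put $\rho=\sqrt{Mw(p)}$, so that $|p-a|^2+|p-b|^2\le2\rho^2$. By \eqref{eq.best}, for $q\in K$,
\[
Mw(q)\le\rho^2+2\rho|q-p|\le2\rho(2\rho+|q-a|).
\]
Hence $[w]_a\le2\rho$. Conversely, $\rho^2=Mw(p)\le M[w]_a([w]_a+\sqrt2\rho)$, which forces $\rho\le2M[w]_a$.
\end{proof}

The following lemma replaces the usual patching of functions.

\begin{lemma}\label{lem.patch}
Let $M\ge1$. Let $(a_j,b_j)$ be finitely many $M$-admissible pairs for $w$, with all $a_j$ and $b_j$ in a set of diameter $R$. Let $(\theta_j)$ and $(\theta_j')$ be nonnegative weights, each of sum one. Suppose that
\[
R\sum_j|\theta_j-\theta_j'|\le\lambda\rho,\qquad\text{where }\rho^2:=\sum_j\frac{\theta_j+\theta_j'}2\,[w]_{a_j}^2.
\]
Then $(\sum\theta_ja_j,\sum\theta_j'b_j)$ is $M'$-admissible for $w$, with $M'$ depending only on $M$ and $\lambda$.
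\end{lemma}

\begin{proof}
Let $p_j$ be the best witnesses. Put $t_j=(\theta_j+\theta_j')/2$ and $p=\sum t_jp_j\in K$. By Lemma \ref{lem.witness}, $w(p)\ge\rho^2/(4M)$ and $|p-\sum t_ja_j|\le3M\rho$. Since $\sum(\theta_j-t_j)=0$, we have $|\sum(\theta_j-t_j)a_j|\le\lambda\rho$. Thus $|p-\sum\theta_ja_j|\le(3M+\lambda)\rho$. The same bound holds for $|p-\sum\theta_j'b_j|$, so $p$ is a witness.
\end{proof}

\subsection{Half-balls}

The quantity $\ang{w}_{a,r}$ bounds $w$ only from above, so it behaves badly under differences. The half-ball condition supplies a symmetric substitute.

\begin{lemma}\label{lem.seminorm}
Let $K$ satisfy the half-ball condition. There is a controlled constant $A\ge1$ such that, for all $a,a'\in K$ with $r=|a-a'|>0$, there is a seminorm $\norm{\cdot}$ on the space of affine functions with the following properties.
\begin{enumerate}[(A)]
\item If $w\ge0$ at some point of $K\cap B(a,r/A)$ and at some point of $K\cap B(a',r/A)$, then $\norm{w}\le A\ang{w}_{a,r}$.
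\item $\min\set{\ang{w}_{a,r},\ang{-w}_{a,r}}\le A\norm{w}$ for every $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Balls, interiors and boundaries are taken in $V$. We translate so that $(a+a')/2=0$. Put $R=c_0r$, and take $A\ge200/c_0$.

In the situation of (A), let $q,q'$ be the two given points and let $o=(q+q')/2$. Then $|o|\le R/200$, $|q-q'|\ge r/2$ and $w(o)\ge0$. With $t=\ang{w}_{a,r}$, we have
\begin{equation}\label{eq.upper}
w\le3tr\quad\text{on }K\cap B(0,r).
\end{equation}

\emph{Case 1: $B(0,R/100)\subset K$.} Define $\norm{w}:=r^{-1}\sup_{B(0,R/100)}|w|$. Part (B) is clear. For (A), reflection in $o$ and \eqref{eq.upper} give $|w|\le3tr$ on $B(o,R/200)$. As $w$ is affine, $\norm{w}\le Ct$.

\emph{Case 2: there is $\sigma_0\in\partial K$ with $|\sigma_0|\le R/100$.} Define
\[
\Sigma:=\partial K\cap B(0,R/4),\qquad\norm{w}:=r^{-1}\sup_\Sigma|w|.
\]

We prove (A). As $o$ is the midpoint of $q$ and $q'$, the set $K$ contains a half-ball $H$ with center $o$ and radius $R/2$. A point $\sigma\in\Sigma$ has $|\sigma-o|<R/2$ and is not interior to $H$. So its reflection $2o-\sigma$ lies in $H$. By \eqref{eq.upper},
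\[
3tr\ge w(\sigma)=2w(o)-w(2o-\sigma)\ge-3tr.
\]
Hence $\norm{w}\le3t$.

We prove (B). The set $K$ contains a half-ball $\set{|p|\le R,\ p\cdot\nu\ge0}$. Changing the sign of $w$ if necessary, we may assume $\nabla w\cdot\nu\le0$. Let $\xi$ be a unit outer normal to $K$ at $\sigma_0$. Then $\xi\cdot p\le R/100$ on $K$, and in particular on the half-ball. This forces $\xi\cdot\nu\le-1/2$.

Let $p\in K\cap B(0,R/20)$. The point $p-s\nu$ is outside $K$ for $s\ge R/8$. So the ray $\set{p-s\nu:s\ge0}$ meets $\Sigma$ at some point $\sigma$, and $w(p)\le w(\sigma)\le r\norm{w}$.

For a general $p\in K$, apply this to $\sigma_0+\theta(p-\sigma_0)$, where $\theta=\min\set{1,R/(25|p-\sigma_0|)}$. Since $|w(\sigma_0)|\le r\norm{w}$, we obtain
\[
w(p)\le r\norm{w}(1+2/\theta)\le C\norm{w}(r+|p-a|).
\]
This is (B).
\end{proof}

\section{Calder\'on--Zygmund cells}\label{sect.CZ}

In this section and the next, $K$ satisfies the half-ball condition.

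\subsection{Statement of the main lemma}

Given sets $\Gamma(x)$ for $x\in E$, a \underline{selection} on $S\subset E$ is a field with $g(x)\in\Gamma(x)$ for all $x\in S$. Let $k_0=2$. For $d\ge1$, write $l^+=(d+1)l+1$ and define
\[
l_1=k_{d-1},\qquad l_2=l_1^+,\qquad l_3=l_2^+,\qquad k_d=l_3^+.
\]
Then $k_d+1\le(d+1)^3(k_{d-1}+1)$, so $k_n<3((n+1)!)^3$.

\begin{lemma}[Main Lemma]\label{lem.main}
Let $0\le d\le n$, and let $W\subset\Rn$ be an affine subspace of dimension $d$. Let $E$ be finite, $f:E\to\R$ and $M>0$. For each $x\in E$, let $\Gamma(x)\subset K\cap W$ be compact and convex. If every $S\subset E$ with $\#(S)\le k_d$ has an $M$-admissible selection, then $E$ has a $CM$-admissible selection.
\end{lemma}

We argue by induction on $d$. As in \cite{FIL16,FS18}, the gain comes from a direction in which the gradient is free. For $d=0$ there is only one selection, and admissibility is a condition on pairs, so the lemma is clear.

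Fix $d\ge1$, assume the lemma for $d-1$, and assume its hypotheses for $d$. Replacing the data points $(x,f(x))$ by $(Mx,Mf(x))$ multiplies every $w_{xy}$ by $M$. So we may take $M=1$.

\subsection{The stopping scale}

For $i=1,2,3$, let $\Gamma_i(x)$ consist of the vectors $a$ with the following property: for each $S\subset E$ with $\#(S)\le l_i$, there is a $1$-admissible selection $g$ on $S\cup\{x\}$ with $g(x)=a$. These sets are compact and convex, and
\[
\Gamma_3(x)\subset\Gamma_2(x)\subset\Gamma_1(x)\subset\Gamma(x).
\]
The next lemma is the standard use of Helly's Theorem in this subject, see \cite{F05,JL20}.

\begin{lemma}\label{lem.helly}
Let $x,y\in E$. Then $\Gamma_3(x)$ is nonempty. If $i\in\{1,2\}$ and $a\in\Gamma_{i+1}(x)$, there is $b\in\Gamma_i(y)$ such that $(a,b)$ is $1$-admissible for both $w_{xy}$ and $w_{yx}$.
\end{lemma}

\begin{proof}
For $\#(S)\le l_3$, consider the values at $x$ of the $1$-admissible selections on $S\cup\{x\}$. They form a convex subset of $W$. Any $d+1$ of these sets meet, because $l_3^+=k_d$. By Helly's Theorem, $\Gamma_3(x)$ is nonempty.

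For $\#(S)\le l_i$, consider the values at $y$ of the $1$-admissible selections $g$ on $S\cup\{x,y\}$ with $g(x)=a$. Any $d+1$ of these convex sets meet, because $l_i^+=l_{i+1}$. A point $b$ common to all of them has the required properties.
\end{proof}

Fix a point $a(x)\in\Gamma_3(x)$ for each $x\in E$, and define
\begin{equation}\label{eq.delta}
\rho(x,y):=\min\set{[w_{xy}]_{a(x)},[w_{yx}]_{a(x)}},\qquad
\delta(x):=\min_{y\in E}\max\set{\diam\Gamma_1(y),\rho(x,y)}.
\end{equation}

\begin{lemma}\label{lem.anchor}
For all $x,y\in E$, there is $b\in B(a(y),C\delta(y))$ such that $(a(x),b)$ is $1$-admissible for both $w_{xy}$ and $w_{yx}$. In particular,
\begin{equation}\label{eq.anchor}
|a(x)-a(y)|\le C\rho(x,y)+C\delta(y).
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem.helly} and \ref{lem.witness}, it suffices to show that $\Gamma_2(y)\subset B(a(y),C\delta(y))$.

Write $\delta=\delta(y)$. Choose $z\in E$ and $w=\pm w_{yz}$ with $\diam\Gamma_1(z)\le\delta$ and $[w]_{a(y)}\le\delta$. Let $b\in\Gamma_2(y)$. Lemma \ref{lem.helly} gives $q,q'\in\Gamma_1(z)$ such that $(a(y),q)$ and $(b,q')$ are $1$-admissible for $w$. By Lemma \ref{lem.witness}, $|a(y)-q|\le6\delta$, so $|a(y)-q'|\le7\delta$. By Lemma \ref{lem.base}(A), $[w]_{q'}\le8\delta$. Lemma \ref{lem.witness} now gives $|b-q'|\le48\delta$.
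\end{proof}

Let $E^+=\set{x\in E:\delta(x)>0}$. For $x\in E^+$, let $r(x)$ be the power of $2$ with $\delta(x)/4<r(x)\le\delta(x)/2$. Taking $y=x$ in \eqref{eq.delta}, we get $\diam\Gamma_1(x)\ge2r(x)$. So we may fix
\[
a'(x)\in\Gamma_1(x)\quad\text{with}\quad|a'(x)-a(x)|=r(x).
\]

We want many points to share a seminorm. For each value of $r$, give the set $\set{x\in E^+:r(x)=r}$ the pseudodistance $\max\set{|a(x)-a(y)|,|a'(x)-a'(y)|}$. Choose a maximal subset with mutual pseudodistances greater than $r/(2A)$, and call its elements \underline{leaders}. Assign to each $x\in E^+$ a leader $\ell(x)$ with the same $r$, at pseudodistance at most $r/(2A)$.

For each leader $\ell$, fix a seminorm as in Lemma \ref{lem.seminorm} for the points $a(\ell),a'(\ell)$. Write $\norm{\cdot}_x$ for the seminorm of $\ell(x)$, and $\ang{w}_x$ for $\ang{w}_{a(x),r(x)}$. Lemma \ref{lem.seminorm} gives the following.
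\begin{itemize}
\item[(S1)] If $w\ge0$ at a point of $K$ within $r(x)/(2A)$ of $a(x)$, and at a point of $K$ within $r(x)/(2A)$ of $a'(x)$, then $\norm{w}_x\le2A\ang{w}_x$.
\item[(S2)] $\min\set{\ang{w}_x,\ang{-w}_x}\le2A\norm{w}_x$.
\end{itemize}
For $z\in E^+$ and $\eps>0$, we define the \underline{cell}
\[
U(z,\eps):=\set{x\in E:\norm{w_{zx}}_z\le\eps\,r(z)}.
\]

\subsection{Local geometry}

\begin{lemma}\label{lem.geometry}
There is a controlled $\eps_0\in(0,1/2]$ such that the following hold for each $z\in E^+$, with $r=r(z)$.
\begin{enumerate}[(A)]
\item Let $x\in U(z,\eps_0)$, and let $g$ be a $1$-admissible field on a set containing $z$ and $x$. If $g(z)\in\set{a(z),a'(z)}$, then $|g(x)-g(z)|\le r/(10A)$.
\item Let $x\in U(z,\eps_0)$, $y\in E$ and $w=\pm w_{xy}$. If $\ang{w}_z\le\eps_0r$, then $\norm{w}_z\le2A\ang{w}_z$.
\item If $x\in U(z,\eps_0)$, then $c\delta(z)\le\delta(x)\le C\delta(z)$ and $|a(x)-a(z)|\le C\delta(z)$.
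\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps\le1$. By (S2) and Lemma \ref{lem.base}(C),
\begin{equation}\label{eq.close}
\min\set{[w_{zx}]_b,[w_{xz}]_b}\le C_1\sqrt\eps\,r\quad\text{for }x\in U(z,\eps)\text{ and }b\in B(a(z),r),
\end{equation}
where $C_1\ge1$ depends only on $A$. We fix $\eps_0$ so that $C_1\sqrt{\eps_0}\le1/(60A)$. Part (A) then follows from \eqref{eq.close} and Lemma \ref{lem.witness}.

We prove (B). Let $b\in\set{a(z),a'(z)}$. Since $b\in\Gamma_1(z)$ and $l_1\ge2$, there is a $1$-admissible field $g$ on $\set{z,x,y}$ with $g(z)=b$. By (A), $|g(x)-b|\le r/(10A)$. By Lemma \ref{lem.base}(C) with $\lambda=2$, we have $[w]_{g(x)}\le3\sqrt{\eps_0}\,r\le r/(20A)$. The pair $(g(x),g(y))$ is $1$-admissible for $w$. So Lemma \ref{lem.witness} gives $p\in K$ with $w(p)\ge0$ and $|p-b|\le r/(2A)$. This holds for both choices of $b$, and (S1) yields (B).

We prove (C). By \eqref{eq.close}, $\rho(z,x)\le r$. Hence, by \eqref{eq.anchor},
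\begin{equation}\label{eq.aa}
|a(x)-a(z)|\le C(r+\delta(x)).
\end{equation}

Suppose that $\delta(x)\le\kappa r$, where $\kappa<1$ is a small controlled constant. Choose $y\in E$ and $w=\pm w_{xy}$ with $\diam\Gamma_1(y)\le\kappa r$ and $[w]_{a(x)}\le\kappa r$. By \eqref{eq.aa} and Lemma \ref{lem.base}(B), $\ang{w}_z\le C\kappa r$. For small $\kappa$, part (B) gives $\norm{w_{xy}}_z\le\eps_0r$. Since $w_{zy}=w_{zx}+w_{xy}$, we get $y\in U(z,2\eps_0)$, and \eqref{eq.close} gives $\rho(z,y)\le r$. Now \eqref{eq.delta} shows that $\delta(z)\le r$, which is false. Therefore $\delta(x)\ge c\delta(z)$, and in particular $x\in E^+$.

Next, suppose that $r\le\kappa\,r(x)$, again for a small controlled $\kappa$. Choose $w=\pm w_{xz}$ with $[w]_{a(z)}\le r$. By \eqref{eq.aa} and Lemma \ref{lem.base}(B), $\ang{w}_x\le C\kappa\,r(x)$. Part (B), applied with center $x$, shows that $z\in U(x,\eps_0)$. By the lower bound just proved, $\delta(z)\ge c\delta(x)$. If instead $r>\kappa\,r(x)$, the same inequality is trivial. So $\delta(x)\le C\delta(z)$ in all cases, and the last assertion follows from \eqref{eq.aa}.
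\end{proof}

For each leader $\ell$, choose a maximal subset of $\set{x\in E^+:\ell(x)=\ell}$ any two of whose points $z,z'$ satisfy $\norm{w_{zz'}}_z>\eps_0r(\ell)/4$. Let $Z$ be the union of these subsets. For $z\in Z$ and $x\in E$, put
\[
U_z:=U(z,\eps_0),\qquad\varphi_z(x):=\max\set{0,\ 1-\frac{2\norm{w_{zx}}_z}{\eps_0r(z)}}.
\]
Thus $\varphi_z$ vanishes outside $U(z,\eps_0/2)$.

\begin{lemma}\label{lem.overlap}
Each $x\in E$ lies in at most $C$ of the cells $U_z$, $z\in Z$. If $x\in E^+$, then $\sum_{z\in Z}\varphi_z(x)\ge1/2$.
\end{lemma}

\begin{proof}
The second assertion follows from maximality. For the first, let $x\in U_z$. By Lemma \ref{lem.geometry}(C), $r(z)$ is comparable to $\delta(x)$, so it takes at most $C$ values. Both $a(\ell(z))$ and $a'(\ell(z))$ lie within $Cr(z)$ of $a(x)$. Since leaders are separated, $\ell(z)$ takes at most $C$ values. For a fixed leader, the functions $w_{zx}$ lie in a ball of radius $\eps_0r(z)$ in a seminormed space of dimension $n+1$. They are $\eps_0r(z)/4$-separated, because $w_{zx}-w_{z'x}=w_{zz'}$. So there are at most $C$ of them.
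\end{proof}

\section{Finiteness Principle}\label{sect.FP}

We keep the setting of Section \ref{sect.CZ}.

\subsection{Solving the local problem}

\begin{lemma}\label{lem.local}
For each $z\in Z$, there is a $C$-admissible selection $g_z$ on $U_z$ with values in $B(a(z),2r(z))$.
\end{lemma}

\begin{proof}
Write $a=a(z)$, $a'=a'(z)$, $r=r(z)$ and $e=(a'-a)/r$. Define
\[
W':=\set{p\in W:e\cdot(p-a)=r/2},\qquad\Gamma'(x):=\Gamma(x)\cap W'\cap B(a,2r).
\]
The subspace $W'$ has dimension $d-1$. By the induction hypothesis, it suffices to find a $C$-admissible selection of $\Gamma'$ on each $S\subset U_z$ with $\#(S)\le k_{d-1}=l_1$.

Since $a,a'\in\Gamma_1(z)$, there are $1$-admissible selections $g,g'$ on $S\cup\{z\}$ with $g(z)=a$ and $g'(z)=a'$. By Lemma \ref{lem.geometry}(A), $|g-a|\le r/10$ and $|g'-a'|\le r/10$ on $S$. Put
\[
\theta(x):=\frac{r/2-e\cdot(g(x)-a)}{e\cdot(g'(x)-g(x))}.
\]
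The numerator lies in $[0.4r,0.6r]$ and the denominator in $[0.8r,1.2r]$. So $1/4\le\theta\le3/4$, and $(1-\theta)g+\theta g'$ is a selection of $\Gamma'$. For $x,y\in S$ and $w=w_{xy}$, Lemma \ref{lem.witness} gives
\[
r|\theta(x)-\theta(y)|\le C\big(|g(x)-g(y)|+|g'(x)-g'(y)|\big)\le C\big([w]_{g(x)}+[w]_{g'(x)}\big).
\]
Both weights $\theta$ and $1-\theta$ are at least $1/4$. So Lemma \ref{lem.patch} applies, and $(1-\theta)g+\theta g'$ is $C$-admissible.
\end{proof}

\subsection{Proof of the main lemma}

\begin{proof}[Proof of Lemma \ref{lem.main}]
For $x\in E^+$, put
\[
\theta_z(x):=\frac{\varphi_z(x)}{\sum_{z'\in Z}\varphi_{z'}(x)},\qquad g(x):=\sum_{z\in Z}\theta_z(x)\,g_z(x).
\]
For $x\notin E^+$, put $g(x):=a(x)$. By convexity, $g$ is a selection. By Lemmas \ref{lem.geometry}(C) and \ref{lem.local},
\begin{equation}\label{eq.ga}
|g(x)-a(x)|\le C\delta(x)\quad\text{for all }x\in E.
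\end{equation}

Fix $x,y\in E$, and write
\[
w=w_{xy},\qquad\rho=[w]_{a(x)},\qquad\Delta=\max\set{\delta(x),\delta(y)}.
\]
We must show that $(g(x),g(y))$ is $C$-admissible for $w$. Let $\kappa<1$ be a small controlled constant, to be fixed in Case 2.

\emph{Case 1: $\rho\ge\kappa\Delta$.} Take $b$ as in Lemma \ref{lem.anchor}. By Lemma \ref{lem.witness}, there is $p\in K$ with $w(p)\ge\rho^2/4$ and $|p-a(x)|,|p-b|\le3\rho$. By \eqref{eq.ga}, both $|p-g(x)|$ and $|p-g(y)|$ are at most $C\rho/\kappa$. So $p$ is a witness.

\emph{Case 2: $\rho<\kappa\Delta$.} Here the constants do not depend on $\kappa$. By \eqref{eq.anchor}, $|a(x)-a(y)|\le C\Delta$. Let $u\in\{x,y\}$ have $\delta(u)=\Delta$. By Lemma \ref{lem.base}(B), $\ang{w}_u\le C\kappa\Delta$. For small $\kappa$, Lemma \ref{lem.geometry}(B) shows that $x,y\in U(u,\eps_0)$. By Lemma \ref{lem.geometry}(C), both $\delta(x)$ and $\delta(y)$ are comparable to $\Delta$.

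Let $Z_0=\set{z\in Z:\varphi_z(x)+\varphi_z(y)>0}$. By Lemma \ref{lem.overlap}, $\#(Z_0)\le C$. For $z\in Z_0$, at least one of $x,y$ lies in $U(z,\eps_0/2)$. So $r(z)$ is comparable to $\Delta$, and $|a(z)-a(x)|\le C\Delta$. Fix a controlled $C_2$ such that $B(a(x),C_2\Delta)$ contains all the balls $B(a(z),2r(z))$, $z\in Z_0$.

\begin{claim}\label{claim.lip}
If $z\in Z_0$, $b\in B(a(x),C_2\Delta)$ and $[w]_b\le c\Delta$, then $\norm{w}_z\le C[w]_b$.
\end{claim}

Indeed, Lemma \ref{lem.base}(B) gives $\ang{w}_z\le C[w]_b\le\eps_0r(z)$ if $c$ is small. The claim then follows from Lemma \ref{lem.geometry}(B).

First take $b=a(x)$ in the claim. For small $\kappa$ we get $\norm{w}_z\le\eps_0r(z)/2$. So both $x$ and $y$ lie in $U_z$, for every $z\in Z_0$. Hence the pairs $(g_z(x),g_z(y))$, $z\in Z_0$, are defined and $C$-admissible for $w$, and their entries lie in $B(a(x),C_2\Delta)$.

Next take $b=g_{z'}(x)$ with $z'\in Z_0$. If $[w]_b\le c\Delta$, the claim gives
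\[
|\varphi_z(x)-\varphi_z(y)|\le\frac{2\norm{w}_z}{\eps_0r(z)}\le\frac{C[w]_b}\Delta\quad\text{for all }z\in Z_0.
\]
If $[w]_b>c\Delta$, the bound $|\varphi_z(x)-\varphi_z(y)|\le C[w]_b/\Delta$ is trivial. Using Lemma \ref{lem.overlap}, we conclude that
\[
\Delta\sum_{z\in Z_0}|\theta_z(x)-\theta_z(y)|\le C\min_{z'\in Z_0}[w]_{g_{z'}(x)}.
\]
By Lemma \ref{lem.patch}, $(g(x),g(y))$ is $C$-admissible for $w$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm.FP}}

\begin{proof}[Proof of Theorem \ref{thm.FP}]
We may assume that $E$ is nonempty. Let $\Gamma(x)$ be the convex hull of the finitely many vectors $\nabla F^S(x)$ with $x\in S$. By Lemma \ref{lem.WE}, each $\nabla F^S|_S$ is an $M$-admissible selection. If $I\ne\R$, the same lemma shows that $0\in K$ and that all vectors in $\Gamma(x)$ satisfy \eqref{eq.range}.

Since $k_n<\ks$, Lemma \ref{lem.main} with $W=\Rn$ gives a $CM$-admissible selection on $E$, with $C\ge1$. Lemma \ref{lem.WE}, with $CM$ in place of $M$, produces $F$.
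\end{proof}

\section{Necessity of the half-ball condition}\label{sect.converse}

In this section, interiors and boundaries are taken in the affine hull $V$ of $K$.

\subsection{Short chords}

\begin{lemma}\label{lem.chord}
Suppose that $K$ does not satisfy the half-ball condition, and let $\eta>0$. Then there are an interior point $o$ of $K$, a vector $e\ne0$ with $o\pm e\in K$, and a line in $V$ through $o$ that meets $K$ in a segment of length at most $\eta|e|$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for some $\eta\le1$. We verify the half-ball condition with $c_0=\eta/16$. Since $K$ is closed, and any segment in $K$ is a limit of interior segments, it is enough to consider a segment $[o-e,o+e]$ with $o$ interior.

Take $o=0$ and put $s=\eta|e|/2$. For each unit vector $u\in V$, one of the points $\pm su$ lies in $K$. Let
\[
P=\set{y\in V:y\cdot p\le1\text{ for all }p\in K},\qquad h(u)=\max_{y\in P}y\cdot u.
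\]
The polar set $P$ is compact, $K=\set{u\in V:h(u)\le1}$, and
\begin{equation}\label{eq.polar}
\min\set{h(u),h(-u)}\le|u|/s\quad\text{for all }u\in V.
\end{equation}

Let $y\in P$ have maximal length. If $|y|\le1/s$, then $K$ contains $V\cap B(0,s)$ and we are done. Otherwise put $\nu=-y/|y|$. Then $h(-\nu)>1/s$, so $h(\nu)\le1/s$ by \eqref{eq.polar}.

Let $u\perp\nu$ be a unit vector in $V$, and choose $y'\in P$ with $y'\cdot u=h(u)$. Put $u'=u+\frac{h(u)}{2|y|}\nu$, so that $|u'|\le3/2$. Then $y'\cdot u'\ge h(u)/2$ and $y\cdot(-u')=h(u)/2$. By \eqref{eq.polar}, $h(u)\le3/s$.

It follows that $h(v)\le4|v|/s$ whenever $v\cdot\nu\ge0$. So $K$ contains a half-ball with center $0$ and radius $s/4=(\eta/16)\cdot2|e|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.converse}}

\begin{proof}[Proof of Theorem \ref{thm.converse}]
Fix $k\ge1$, an even integer $J\ge k+2$, and $0<\tau\le1/12$. We construct data $(E,f)$ with $\norm{f}_{K,S}\le32$ whenever $\#(S)\le k$, and $\norm{f}_{K,E}\ge c/(J^2\tau)$ for an absolute $c>0$. Letting $\tau\to0$ then proves the theorem.

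\emph{Step 1: two affine functions.} Apply Lemma \ref{lem.chord} with $\eta=\tau^2$, and let $a_1,a_2\in\partial K$ be the endpoints of the short chord. Supporting hyperplanes at these points give affine functions $v_1,v_2\ge0$ on $K$ with $v_i(a_i)=0$ and $v_i(o)=1$. As $o$ lies between $a_1$ and $a_2$, we have $v_1(a_2)\ge1$ and $v_2(a_1)\ge1$. As $o-e\in K$, we have $v_i(o+e)\le2$. Put
\[
b_i=a_i+\tau(o+e-a_i)\in K,\qquad r=|b_1-a_1|,\qquad w_i=r^2(3\tau-v_i).
\]
Then $r\ge\tau|e|/2$, so $|a_1-a_2|$ and $|b_1-b_2|$ are at most $2\tau r$. For $\{i,j\}=\{1,2\}$, we have $v_i(b_i)\le2\tau$ and $v_i(b_j)\ge1/2$. Therefore
\begin{equation}\label{eq.wi}
w_i\le3\tau r^2\text{ on }K,\qquad w_i\ge\tau r^2\text{ at }a_i,b_i,\qquad w_i\le-r^2/4\text{ at }a_j,b_j.
\end{equation}
In particular, $u:=w_1-w_2$ has $u(a_1)\ge r^2/4$ and $u(a_2)\le-r^2/4$.

\emph{Step 2: the data.} An affine function can be written uniquely as $p\mapsto p\cdot x-t$, so it determines a data point $x$ with value $f(x)=t$. Let $x_0,\dots,x_J$ be the data points for which $x_{2j}$ is determined by $ju$ and $x_{2j+1}$ by $w_1+ju$. Then
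\[
w_{x_{2j}x_{2j+1}}=w_1,\qquad w_{x_{2j+2}x_{2j+1}}=w_2.
\]
Call these ordered pairs \underline{links}. For any other ordered pair of distinct indices, the corresponding function is one of
\[
\pm ju,\quad w_1+ju,\quad w_2-ju\quad(j\ge1),\qquad-w_1-ju,\quad-w_2+ju\quad(j\ge0).
\]
By \eqref{eq.wi}, each of these is at least $r^2/4$ at $a_1$ or at $a_2$. So every $w_{x_ix_l}$ with $i\ne l$ takes both signs, and the points $x_i$ are distinct.

Let $\nu=(b_1-a_1)/r$, and let $0<\eps\le\tau r/8$ be so small that $x_0'=x_0+\eps\nu$ and $x_J'=x_J+\eps\nu$ are two new points. Let $E=\set{x_0,\dots,x_J,x_0',x_J'}$, with
\[
f(x_0')=f(x_0)+\eps\,\nu\cdot a_1,\qquad f(x_J')=f(x_J)+\eps\,\nu\cdot b_1.
\]

\emph{Step 3: small subsets.} A set $S$ with $\#(S)\le k$ omits some $x_i$ with $0<i<J$. On $S$, let $g=a_1$ at $x_0'$ and at the points with index less than $i$. Let $g=b_1$ at the remaining points. We check that $g$ is $32$-admissible.

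For the pair $x_0,x_0'$, in either order, the function $w$ vanishes at $a_1$, so $a_1$ is a witness. Likewise $b_1$ is a witness for $x_J,x_J'$. In all other pairs we treat $x_0'$ as $x_0$ and $x_J'$ as $x_J$. This changes $w$ by at most $4\eps r\le\tau r^2/2$ at the four points $a_1,a_2,b_1,b_2$.

On a link with function $w_j$, the field $g$ is constant. Take $p=a_j$ if $g=a_1$ there, and $p=b_j$ if $g=b_1$. The left side of \eqref{eq.adm} is at most $8\tau^2r^2$, while $w(p)\ge\tau r^2/2$. On any other pair, take $p\in\set{a_1,a_2}$ with $w(p)\ge r^2/8$. The left side of \eqref{eq.adm} is then at most $8r^2$. So $g$ is $32$-admissible, and Lemma \ref{lem.WE} gives $\norm{f}_{K,S}\le32$.

\emph{Step 4: the whole set.} Let $F$ interpolate $f$ on $E$, with $\nabla F\in K$ and $\Lip(\nabla F)\le M$. By Lemma \ref{lem.WE} and \eqref{eq.wi}, $\nabla F$ changes by at most $2r\sqrt{3M\tau}$ along each link. By Taylor's theorem, $|\nu\cdot(\nabla F(x_0)-a_1)|$ and $|\nu\cdot(\nabla F(x_J)-b_1)|$ are at most $M\eps/2$. Hence
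\[
r=\nu\cdot(b_1-a_1)\le2Jr\sqrt{3M\tau}+M\tau r.
\]
This forces $M\ge c/(J^2\tau)$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor.examples}]
By Theorems \ref{thm.FP} and \ref{thm.converse}, we need only test the half-ball condition. Let $o=(a+a')/2$ and $r=|a-a'|$.

(A) For a half-space, take $\nu$ to be the inner normal. For the ball $B(0,R)$, choose $\nu$ with $o=-|o|\nu$. Every point $p$ of the half-ball of radius $r/2$ then has $|p|^2\le|o|^2+r^2/4=(|a|^2+|a'|^2)/2\le R^2$.

(B) Subsets of a line satisfy the condition trivially, so assume that $K\subset\R^2$ has interior points. If $K$ is bounded or contains a sector, then $K\cap B(o,r/4)$ contains a disc of radius $cr$, with $c$ depending only on $K$. Some point of this disc is at distance at least $cr$ from the line through $a$ and $a'$. The triangle it spans with $a$ and $a'$ contains a half-disc centered at $o$ of radius $c'r$.

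Conversely, an unbounded $K$ contains a ray, say from $0$. The half-ball condition gives discs of radius $cR$ in $K\cap B(0,R)$ for every $R$. Dividing by $R$ and passing to a limit, we find a disc in the recession cone of $K$. So $K$ contains a sector.

(C) An affine subspace, or a half-space in one, satisfies the condition. A polyhedron with at least two facets is a slab or has a face of codimension two. A slab contains long segments but no large half-balls. If $\dim K\ge3$, a face of codimension two contains a segment, and no half-ball centered on that face fits in $K$.

(D) Apply (A), (B) and (C) to $K=\set{p:p_1,\dots,p_j\ge0}$.
\end{proof}

\section{Higher smoothness}\label{sect.higher}

Fix a smooth nondecreasing function $\psi$ on $\R$, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$.

\subsection{Monotone interpolation}

\begin{proof}[Proof of Theorem \ref{thm.monotone}]
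Denote the first three coordinates by $s,t,u$. All data points will have their other coordinates equal to zero, and we omit these. Let $\chi\ge0$ be a smooth compactly supported function of all the variables except $s$, equal to $1$ near the origin. Let $J=k+2$ and let $\eps>0$ be small. For $1\le j\le J$, put $\psi_j(s)=\psi(s-j+1)$, and let $t_j=\eps$ for odd $j$ and $t_j=0$ for even $j$. Define
\[
F^0:=\chi\sum_{j=1}^J\psi_j(s)(t-t_j)^2,\qquad H(u):=-\eta\,\zeta(u/\eta)\prod_{i=0}^{m-2}(u-i\eps).
\]
Here $\zeta$ is a fixed smooth cutoff equal to $1$ on $[-1,1]$, and $\eta=c\eps^{2/m}$. Since $m\ge3$, we have $(m-1)\eps\le\eta$ for small $\eps$. Hence $|H^{(l)}|\le C\eta^{m-l}$ for $l\le m$. We choose $c$ so that $|H|\le\eps^2/2$.

Let $E$ consist of the points
\[
(s,t_j,i\eps),\qquad1\le j\le J,\quad s\in\{j-1,j\},\quad0\le i\le m-2,
\]
together with $x_-=(0,t_1,(m-1)\eps)$ and $x_+=(J,t_J,(m-1)\eps)$. Let $f=F^0+H$ at $x_+$, and $f=F^0$ at all other points of $E$.

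A set $S$ with $\#(S)\le k$ misses one of the hyperplanes $s=j$ with $1\le j\le J-1$. Put
\[
F^S:=F^0+\chi\cdot\big((\psi_j-\psi_{j+1})(t-t_{j+1})^2+\psi_jH(u)\big).
\]
This equals $F^0$ for $s\le j-1$ and $F^0+\chi H$ for $s\ge j+1$. So $F^S=f$ on $S$. Also $\norm{F^S}_{C^m(\Rn)}\le CJ$. Finally $\partial_sF^S\ge0$, because $(t-t_j)^2+(t-t_{j+1})^2+H(u)\ge0$.

Now let $F$ interpolate $f$ on $E$, with $\partial_sF\ge0$ and norm $M$. Let $D(s,t)$ be the divided difference of $u\mapsto F(s,t,u)$ at the $m$ nodes $0,\eps,\dots,(m-1)\eps$. Then
\[
D(0,t_1)=0,\qquad D(J,t_J)=-\eta,\qquad|D(j,t_{j+1})-D(j,t_j)|\le CM\eps.
\]
The function $F(j,t_j,\cdot)-F(j-1,t_j,\cdot)$ vanishes at the first $m-1$ nodes and is nonnegative at the last. So $D(j,t_j)\ge D(j-1,t_j)$. Summing over $j$, we get $\eta\le CJM\eps$, that is, $M\ge c\,\eps^{2/m-1}/J$. Divide $f$ by $CJ$, and take $\eps$ small.
\end{proof}

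\subsection{Sharp Finiteness Principle and bounded depth}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
\emph{The case $m\ge3$, $n\ge2$.} It suffices to prove (A) and (B). Denote the first two coordinates by $s,t$. The other coordinates of the data points are zero. Let $0<\eta\le1/(2J)$ and $\eps=\eta^m$. For $1\le j\le J$, the $j$-th \underline{site} consists of the points $x_j=(j\eta,0)$ and $y_j=(j\eta,\eps)$. Let $E$ be the union of the sites. We use data for which each site is in one of three states:
\[
\text{off: }f(x_j)=f(y_j)=\eps^2;\qquad\text{state }\gamma\in\{0,1\}:\ f(x_j)=0,\ f(y_j)=\gamma\eps^2.
\]

Suppose that each site is off or in one and the same state $\gamma$. Let $\theta$ be a smooth function supported in $(-1/2,1/2)$, with $0\le\theta\le1$ and $\theta(0)=1$. Let $\chi\ge0$ be a smooth cutoff equal to $1$ on $B(0,1)$. Then
\[
F:=\chi\cdot\Big(\gamma t^2+(\eps^2-\gamma\eps t)\sum_{j\text{ off}}\theta(s/\eta-j)\Big)
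\]
interpolates $f$. It is nonnegative, because $\gamma t^2-\gamma\eps t+\eps^2\ge0$. Since $\eps=\eta^m$, we obtain
\begin{equation}\label{eq.good}
\norm{f}_{C^m_+(E)}\le C_3.
\end{equation}

On the other hand, let $F\in C^m_+(\Rn)$ be any interpolant of data in which site $j$ is in state $\gamma$. Then $F$ has a minimum at $x_j$, so $\partial_tF(x_j)=0$. By Taylor's theorem, $\partial_t^2F=2\gamma$ at some point between $x_j$ and $y_j$. As $m\ge3$,
\begin{equation}\label{eq.forced}
|\partial_t^2F(0)-2\gamma|\le CJ\eta\,\norm{F}_{C^m(\Rn)}.
\end{equation}
With this constant $C$, fix $\eta$ so that $CJ\eta\cdot C_3\Lambda<1$.

To prove (A), take $i\ne j$. Put site $i$ in state $0$, put site $j$ in state $1$, and turn the others off. By \eqref{eq.forced}, $\norm{f}_{C^m_+(E)}>C_3\Lambda$. By \eqref{eq.good}, $\norm{f}_{C^m_+(S)}\le C_3$ for every $S$ that misses site $i$ or site $j$. So some $S_\ell$ meets both sites. Counting the ordered pairs $(i,j)$ gives (A).

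To prove (B), suppose that $S$ misses site $j$. Let $f_\gamma$ have site $j$ in state $\gamma$ and all other sites off. By \eqref{eq.good}, both $\E(f_0,C_3)$ and $\E(f_1,C_3)$ are defined. They have the same second derivatives at $0$, since $f_0=f_1$ on $S$. This contradicts \eqref{eq.forced}. So $S$ meets all $J$ sites.

\emph{The case $n=1$.} Let $E=\set{x_1<\dots<x_N}$. We may assume $N>m$. For $1\le i\le N-m$, let $S_i=\set{x_i,\dots,x_{i+m}}$. Choose a nonnegative interpolant $F_i$ of $f|_{S_i}$, depending only on $f|_{S_i}$, with norm at most $2\norm{f}_{C^m_+(S_i)}$. Let $M$ be the largest of these bounds.

For $i<N-m$, let $[x_{j(i)},x_{j(i)+1}]$ be the leftmost of the longest gaps between consecutive points of $S_i\cap S_{i+1}$. Then $i+1\le j(i)\le i+m-1$, and $j(i)$ is nondecreasing in $i$. Put
\[
\phi_i(x)=\psi\Big(\frac{x-x_{j(i)}}{x_{j(i)+1}-x_{j(i)}}\Big),\qquad\phi_0=1,\qquad\phi_{N-m}=0,\qquad F=\sum_{i=1}^{N-m}(\phi_{i-1}-\phi_i)F_i.
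\]
The weights $\phi_{i-1}-\phi_i$ are nonnegative and have sum one, and the $i$-th weight vanishes on $E\setminus S_i$. So $F\ge0$ and $F=f$ on $E$.

On a gap $[x_j,x_{j+1}]$ of length $\delta$, the function $F$ equals one of the $F_i$ plus the sum of the terms $\phi_i(F_{i+1}-F_i)$ with $j(i)=j$. There are fewer than $m$ such terms. Each difference $F_{i+1}-F_i$ vanishes at $m$ points within $m\delta$ of the gap. By Rolle's theorem, its $l$-th derivative is at most $CM\min\{1,\delta\}^{m-l}$ on the gap. Outside $[x_1,x_N]$, the function $F$ equals $F_1$ or $F_{N-m}$. Hence $\norm{F}_{C^m(\R)}\le CM$, which proves (SFP). Each gap involves at most $m$ of the $F_i$, which proves (BD).

\emph{The case $m=2$.} Theorems 1.1 and 1.4 of \cite{FJL} are the analogues of (BD) and (SFP) for $C^2(\Rn)$, with the constraint $F\ge0$ replaced by $-\tau\le F\le\tau$. The sets $S(x)$ and $S_\ell$ and the constants there do not depend on $\tau$. Add the singletons of $E$ to the list $S_\ell$. Suppose that $f\ge0$ has nonnegative trace norm at most $M$ on a set $S$, and let $\tau=2M$. Then $f-\tau$ has an interpolant on $S$ with values in $[-\tau,\tau]$ and norm at most $4M$. Apply the two theorems to $f-\tau$, and add $\tau$ to the resulting interpolants. This gives (BD) and (SFP).
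\end{proof}

\end{document}
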